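\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\npm}{pm}
\newcommand{\PM}{\textnormal{\textsc{\#PlanarPM}}}
\newcommand{\omegamm}{\omega_{\mathrm{MM}}}

\title{Planar Perfect Matching Counting Simulates Row Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curticapean and Wang (2026) proved that $O(n^{\omega/2-\epsilon})$ arithmetic operations do not suffice to count perfect matchings in edge-weighted $n$-vertex grids, where $\omega$ is the exponent of the determinant. Their proof reconstructs the Leibniz expansion of the determinant through a Holant problem.

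We give a simpler proof. Each edge of a grid performs an elementary row operation on a matrix, and the weighted number of perfect matchings is a minor of the result. A sweep of adjacent swaps can write any $m\times m$ matrix into that minor within $6m$ columns of the grid. The argument is self-contained, uses no divisions, and works over every field.
\end{abstract}

\section{Introduction}

Counting perfect matchings is $\#\mathbf{P}$-complete in general~\cite{Val79}. On planar graphs, the algorithm of Fisher, Kasteleyn and Temperley (FKT) reduces it to linear algebra~\cite{TF61,Kas63}, also in the presence of edge weights. We write \PM{} for the weighted planar problem. With nested dissection and fast matrix multiplication, the cost on $n$ vertices is $\tilde O(n^{\omegamm/2})$ arithmetic operations, where $\omegamm$ is the matrix multiplication exponent~\cite{LRT79,Yus08}.

\subsection*{Why is the FKT algorithm optimal?}

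Curticapean and Wang~\cite{CW26} explained this exponent by expressing the $m\times m$ determinant as a matching count on $O(m^2)$ vertices. Theirs is the only earlier proof we know. Building on a grid formulation of the permanent~\cite{BCK26}, they tabulate the boundary states of a gadget, connect $m^2$ copies, and add two kinds of border gadgets. They then identify the surviving global states with permutations, identify crossings with inversions, and draw the graph inside a grid.

We show that the determinant need not be expanded at all. It is enough to know how it responds to row operations.

\subsection*{Our results}

We reprove both lower bounds of~\cite{CW26}. Throughout, $\omega$ is the exponent of the determinant over the field in question.

\begin{theorem}[\cite{CW26}]\label{thm:main}
Over every field and for every $\epsilon>0$, the problem \PM{} on $n$-vertex graphs cannot be solved with $O(n^{\omega/2-\epsilon})$ arithmetic operations. This remains true for edge-weighted square grids.
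\end{theorem}

\begin{theorem}[\cite{CW26}]\label{thm:mod}
For every fixed prime $p$ and every $\epsilon>0$, the perfect matchings of unweighted planar $n$-vertex graphs cannot be counted over $\mathbb F_p$ with $O(n^{\omega/2-\epsilon})$ arithmetic operations.
\end{theorem}

\subsection*{Connections to Algebraic Complexity Theory}

Reductions of polynomial size from determinants to planar problems were given by Flarup, Koiran and Lyaudet~\cite{FKL07} and by Datta, Kulkarni, Limaye and Mahajan~\cite{DKLM10}. Identities related to Dodgson condensation express determinants through matchings of Aztec diamonds, but involve the reciprocals of the matrix entries; see~\cite[Section~5.3]{ATM22}.

The reduction in~\cite{CW26} is a polynomial identity of quadratic size, drawn in a $3m\times5m$ grid with weights $0$, $\pm1$ and $1-x_{ij}$. We obtain the lower bounds from the following variant, which has fewer vertices.

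\begin{theorem}\label{thm:grid}
Let $X=(x_{ij})$ be an $m\times m$ matrix over a commutative ring. In $O(m^2)$ time, one can weight the edges of the $2m\times6m$ grid by elements of $\{0,\pm1\}\cup\{x_{ij}\pm1: i,j\in[m]\}$ so that the resulting graph $G_X$ satisfies
\[
\npm(G_X)=\det X.
\]
\end{theorem}

\subsection*{Proof Overview}

The proof consists of two lemmas. Both adapt known ideas, and we prove both in full.

\paragraph{Matrices from row operations.}
Place $m$ unit vectors and $m$ zero vectors on a line, and reverse their order by adjacent swaps. When the $i$th zero vector passes the $j$th unit vector, let it pick up $x_{ij}$ times that vector. It finishes as the $i$th row of $X$ (Lemma~\ref{lem:program}).

Swapping by three additions and subtractions is folklore; compare the planar crossovers in~\cite{McC81}. The schedule is odd--even transposition sort~\cite[Section~5.3.4]{Knu98}. Kivlichan et al.~\cite{KMW18} use it in the same way, to make all pairs interact, in quantum simulation.

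\paragraph{Row operations from grids.}
Attach a vector to each row of a grid and read the grid from left to right. A horizontal edge scales a vector, and a vertical edge adds a multiple of a vector to its neighbor. Edge by edge, matching counts change exactly as minors do (Lemma~\ref{lem:grid}).

The rule for a vertical edge is the \emph{bridge} rule from the theory of the totally nonnegative Grassmannian; see Postnikov~\cite{Pos06} and Lam~\cite[Lemma~7.6]{Lam15}. It is closely related to the Lindstr\"om--Gessel--Viennot lemma~\cite{Lin73,GV85}.

\paragraph{What is saved.}
One swap occupies six vertices, which form the same unweighted graph as the gadget of~\cite{CW26}. Here it is verified by one line of vector arithmetic, and its matchings are never listed. The border gadgets, the bijection with permutations and the count of inversions all disappear. So does the embedding step, because the graph is a full rectangular grid from the start.

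\section{Preliminaries}

\subsection{Perfect Matchings}

For a graph $G$ with edge weights $w$, let $\npm(G)=\sum_M\prod_{e\in M}w(e)$, where $M$ ranges over the perfect matchings of $G$. The graph without vertices has value $1$. The problem \PM{} asks for $\npm(G)$ when $G$ is planar.

We write $[N]=\{1,\dots,N\}$. The $N\times T$ grid has a vertex $(r,t)$ for each row $r\in[N]$ and column $t\in[T]$, and an edge between any two vertices at distance one. Rows are numbered from the top and columns from the left.

\subsection{Determinant versus Matrix Multiplication}

The exponent $\omega$ is the infimum of all $c$ such that $m\times m$ determinants can be computed with $O(m^c)$ operations. Reading an input counts as an operation. For arithmetic circuits with division, $\omega=\omegamm$~\cite{BH74,BS83}. We do not use this equality; we only measure determinants and matching counts in the same model.

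\section{The reduction}

Fix a commutative ring $R$, and let $e_1,\dots,e_m$ be the unit row vectors of $R^m$. We first produce $X$ by a program of row operations and then read the program as a grid.

\subsection{Programs}

\begin{definition}
A \emph{program} acts on registers $a_1,\dots,a_{2m}\in R^m$, which initially hold
\[
e_1,\ 0,\ e_2,\ 0,\ \dots,\ e_m,\ 0.
\]
It runs for an even number $T$ of steps. In step $t\in[T]$, every register $r$ with $r+t$ odd is updated by
\begin{equation}\label{eq:update}
a_r\gets\lambda a_r+\mu a_{r-1}+\nu a_{r+1},
\end{equation}
where $a_0=a_{2m+1}=0$. The coefficients $\lambda,\mu,\nu\in R$ may depend on $(r,t)$. Unless specified, they are $1,0,0$. The \emph{output} is the matrix whose rows are the final values of $a_1,a_3,\dots,a_{2m-1}$.
\end{definition}

\begin{lemma}\label{lem:program}
Every $X\in R^{m\times m}$ is the output of a program with $6m$ steps and coefficients in $\{0,\pm1\}\cup\{x_{ij}\pm1:i,j\in[m]\}$.
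\end{lemma}

\begin{proof}
Suppose that registers $r$ and $r+1$ hold $u$ and $v$. The three updates
\[
a_{r+1}\gets a_{r+1}+(\alpha+1)a_r,\qquad
a_r\gets a_{r+1}-a_r,\qquad
a_{r+1}\gets a_{r+1}+(\beta-1)a_r
\]
have the effect
\[
(u,v)\mapsto(u,\,u+v')\mapsto(v',\,u+v')\mapsto(v',\,u+\beta v'),
\qquad\text{where } v'=v+\alpha u.
\]
For $\alpha=\beta=0$, the two items are swapped. By using one of $\alpha,\beta$, we can also add a multiple of either item to the other as they pass.

Perform $2m$ rounds. Round $k$ swaps registers $r$ and $r+1$ for all $r\in[2m-1]$ with $r\equiv k\pmod2$. It uses steps $3k-2$, $3k-1$, $3k$, which have the right parities to update registers $r+1$, $r$, $r+1$.

An item starting in an odd register $r$ moves down for $2m-r$ rounds, waits one round in register $2m$, and moves up for $r-1$ rounds. For even $r$, it moves up for $r-1$ rounds, waits one round in register $1$, and moves down for $2m-r$ rounds. Either way, it ends in register $2m+1-r$. The order is reversed, so any two items are swapped with each other at some time.

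Let \emph{accumulator $i$} be the item that ends in register $2i-1$. It starts in an even register, with value $0$. When it first passes the item $e_j$, add $x_{ij}e_j$ to it. In all other swaps, take $\alpha=\beta=0$. The items $e_j$ keep their values, and accumulator $i$ ends as $\sum_jx_{ij}e_j$, the $i$th row of $X$.
\end{proof}

\subsection{Graph construction}

Given a program with $T$ steps, take the $2m\times T$ grid. Color $(r,t)$ white if $r+t$ is odd, and black otherwise. Each white vertex corresponds to one update~\eqref{eq:update}. Give its left, upper, lower and right edges, where they exist, the weights $\lambda$, $\mu$, $\nu$ and $1$, respectively. Every edge has exactly one white endpoint, so this defines all weights. We call the result the \emph{grid of the program}; see Figure~\ref{fig:swap}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  wh/.style={circle,draw,fill=white,inner sep=2pt},
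  bl/.style={circle,draw,fill=black,inner sep=2pt}]
\node[wh] (c) at (0,0) {};
\node[bl] (cl) at (-1.2,0) {};
\node[bl] (cr) at (1.2,0) {};
\node[bl] (cu) at (0,1.1) {};
\node[bl] (cd) at (0,-1.1) {};
\draw (cl) -- node[above] {$\lambda$} (c);
\draw (c) -- node[above,pos=0.7] {$1$} (cr);
\draw (cu) -- node[right,pos=0.3] {$\mu$} (c);
\draw (c) -- node[right] {$\nu$} (cd);

\node at (3.6,0.7) {$r$};
\node at (3.6,-0.7) {$r+1$};
\node[bl] (u1) at (5,0.7) {};
\node[wh] (u2) at (7,0.7) {};
\node[bl] (u3) at (9,0.7) {};
\node[wh] (v1) at (5,-0.7) {};
\node[bl] (v2) at (7,-0.7) {};
\node[wh] (v3) at (9,-0.7) {};
\draw (4.3,0.7) -- (u1) -- node[above] {$-1$} (u2) -- (u3) -- (9.7,0.7);
\draw (4.3,-0.7) -- (v1) -- (v2) -- (v3) -- (9.7,-0.7);
\draw (u1) -- node[right] {$\alpha+1$} (v1);
\draw (u2) -- node[right] {$1$} (v2);
\draw (u3) -- node[right] {$\beta-1$} (v3);
\end{tikzpicture}
\caption{One update (left) and one swap (right). Unlabeled edges have weight $1$.}
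\label{fig:swap}
\end{figure}

\subsection{Analysis of the construction}

\begin{lemma}\label{lem:grid}
If a program has output $X$ and grid $G$, then $\npm(G)=\det X$.
\end{lemma}

\begin{proof}
Build $G$ column by column, one edge at a time. In each column, first add the vertices with their left edges, and then the vertical edges. Run the program alongside:
\begin{itemize}
\item a horizontal edge of weight $w$ multiplies the register of its row by $w$;
\item a vertical edge of weight $w$ adds $w$ times the register of its black endpoint to the register of its white endpoint.
\end{itemize}
These operations carry out~\eqref{eq:update}. Column $1$ needs no scaling, since its white rows start at $0$.

Let $H$ be the graph built so far, and call the rightmost vertex of each row its \emph{end}. For an $m$-element set $S\subseteq[2m]$, obtain $H_S$ from $H$ by deleting the black ends of the rows in $S$ and the white ends of the rows outside $S$. Let $A_S$ be the matrix of the current registers $a_r$ with $r\in S$, in increasing order of $r$. We show by induction that
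\begin{equation}\label{eq:inv}
\npm(H_S)=\det A_S\qquad\text{for all }S.
\end{equation}

\emph{Start.} Let $H$ be the first column without edges. If $S$ is the set of odd rows, then $H_S$ is empty and $A_S$ is the identity. Otherwise $S$ contains an even row, so $H_S$ has an isolated vertex and $A_S$ has a zero row.

\emph{Horizontal edge.} Extend row $r$ from its end $y$ to a new end $z$ by an edge of weight $w$. Their colors differ, so $z$ is kept exactly when $y$ used to be deleted. If $z$ is deleted, then $H_S$ is unchanged. If $z$ is kept, it must be matched to $y$, and $\npm(H_S)$ is multiplied by $w$. For black $z$, we have $w=1$ and neither side of~\eqref{eq:inv} changes. For white $z$, both sides are multiplied by $w$ when $r\in S$ and are unchanged otherwise.

\emph{Vertical edge.} Join the white end of row $r$ to the black end of row $b=r\pm1$ by an edge of weight $w$, so that $a_r\gets a_r+wa_b$. If $r\notin S$ or $b\in S$, then the edge is absent from $H_S$, and $\det A_S$ does not change either. Otherwise, put $S'=(S\setminus\{r\})\cup\{b\}$. Deleting both endpoints of the new edge from $H_S$ gives $H_{S'}$, so the matchings through this edge add $w\npm(H_{S'})$ to the left side. By linearity, the right side gains $w\det A_{S'}$. No sign appears, because $r$ and $b$ are consecutive and hence occupy the same position in $S$ and $S'$.

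This proves~\eqref{eq:inv}. Finally, let $H=G$ and let $S$ be the set of odd rows. As $T$ is even, these are exactly the rows with white ends. Thus $H_S=G$ and $A_S=X$.
\end{proof}

\subsection{Proof of main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Let $G_X$ be the grid of the program from Lemma~\ref{lem:program}, and apply Lemma~\ref{lem:grid}. The weights are written down in $O(m^2)$ time by following the names of the $2m$ items through the $2m$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $O(n^c)$ operations suffice on square grids. Then $c\ge1$: if one perfect matching has weights $1$ and all other edges have weight $0$, an algorithm must read all $n/2$ nonzero weights.

Given $X$, extend $G_X$ to a $6m\times6m$ grid, with weight $1$ on the new horizontal edges and weight $0$ on the new vertical edges. Each new row is a path on an even number of vertices and contributes a factor $1$. We thus compute $\det X$ with $O(m^2+m^{2c})=O(m^{2c})$ operations, so $c\ge\omega/2$.
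\end{proof}

For Theorem~\ref{thm:mod}, we use the standard simulation of integer weights by parallel paths.

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
Given $X$ over $\mathbb F_p$, represent the weights of $G_X$ by integers in $\{0,\dots,p-1\}$. Replace each edge of weight $w$ by $w$ internally disjoint paths of length three. A perfect matching uses either the middle edge of such a path or both outer edges. The paths therefore offer one way to cover neither original endpoint, $w$ ways to cover both, and no way to cover just one.

The new graph is unweighted and planar, has $O(pm^2)$ vertices, and its number of perfect matchings is $\det X$ modulo $p$. As before, an algorithm with $O(n^c)$ operations has $c\ge1$ and computes $\det X$ with $O(m^{2c})$ operations. Hence $c\ge\omega/2$.
\end{proof}

\begin{remark}
Overlapping the rounds shrinks the grid in Theorem~\ref{thm:grid} to $2m\times4m$. A swap also works with the roles of its two registers reversed, so we may always update the even register first and last. Round $k$ can then use steps $2k-1$, $2k$, $2k+1$. Two updates of an even register that fall into the same step add multiples of its two different neighbors, and so combine into one update~\eqref{eq:update}. Step $4m+1$ does not affect the output and can be omitted.
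\end{remark}

\begin{thebibliography}{DKLM10}
\small

\bibitem[ATM22]{ATM22}
N.~C. Affolter, B.~de Tili\`ere, and P.~Melotti.
The Schwarzian octahedron recurrence (dSKP equation) I: explicit solutions.
arXiv:2208.00239, 2022.

\bibitem[BCK+26]{BCK26}
C.~Brand, R.~Curticapean, P.~Kaski, B.~Li, I.~Orzel, T.~Seppelt, and J.~Wang.
Beyond bilinear complexity: What works and what breaks with many modes?
ECCC TR26-025, 2026.

\bibitem[BH74]{BH74}
J.~R. Bunch and J.~E. Hopcroft.
Triangular factorization and inversion by fast matrix multiplication.
\emph{Math. Comp.}, 28:231--236, 1974.

\bibitem[BS83]{BS83}
W.~Baur and V.~Strassen.
The complexity of partial derivatives.
\emph{Theor. Comput. Sci.}, 22:317--330, 1983.

\bibitem[CW26]{CW26}
R.~Curticapean and J.~Wang.
Planar perfect matching counting is as hard as determinants.
arXiv:2606.03975, 2026.

\bibitem[DKLM10]{DKLM10}
S.~Datta, R.~Kulkarni, N.~Limaye, and M.~Mahajan.
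Planarity, determinants, permanents, and (unique) matchings.
\emph{ACM Trans. Comput. Theory}, 1(3), 2010.

\bibitem[FKL07]{FKL07}
U.~Flarup, P.~Koiran, and L.~Lyaudet.
On the expressive power of planar perfect matching and permanents of bounded treewidth matrices.
In \emph{ISAAC 2007}, LNCS 4835, pages 124--136, 2007.

\bibitem[GV85]{GV85}
I.~Gessel and G.~Viennot.
Binomial determinants, paths, and hook length formulae.
\emph{Adv. Math.}, 58:300--321, 1985.

\bibitem[Kas63]{Kas63}
P.~W. Kasteleyn.
Dimer statistics and phase transitions.
\emph{J. Mathematical Phys.}, 4:287--293, 1963.

\bibitem[KMW+18]{KMW18}
I.~D. Kivlichan, J.~McClean, N.~Wiebe, C.~Gidney, A.~Aspuru-Guzik, G.~K.-L. Chan, and R.~Babbush.
Quantum simulation of electronic structure with linear depth and connectivity.
\emph{Phys. Rev. Lett.}, 120:110501, 2018. arXiv:1711.04789.

\bibitem[Knu98]{Knu98}
D.~E. Knuth.
\emph{The Art of Computer Programming, Volume 3: Sorting and Searching}.
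Addison-Wesley, second edition, 1998.

\bibitem[Lam15]{Lam15}
T.~Lam.
Totally nonnegative Grassmannian and Grassmann polytopes.
arXiv:1506.00603, 2015.

\bibitem[Lin73]{Lin73}
B.~Lindstr\"om.
On the vector representations of induced matroids.
\emph{Bull. London Math. Soc.}, 5:85--90, 1973.

\bibitem[LRT79]{LRT79}
R.~J. Lipton, D.~J. Rose, and R.~E. Tarjan.
Generalized nested dissection.
\emph{SIAM J. Numer. Anal.}, 16(2):346--358, 1979.

\bibitem[McC81]{McC81}
W.~F. McColl.
Planar crossovers.
\emph{IEEE Trans. Computers}, C-30(3):223--225, 1981.

\bibitem[Pos06]{Pos06}
A.~Postnikov.
Total positivity, Grassmannians, and networks.
arXiv:math/0609764, 2006.

\bibitem[TF61]{TF61}
H.~N.~V. Temperley and M.~E. Fisher.
Dimer problem in statistical mechanics---an exact result.
\emph{Philos. Mag. (8)}, 6:1061--1063, 1961.

\bibitem[Val79]{Val79}
L.~G. Valiant.
The complexity of computing the permanent.
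\emph{Theor. Comput. Sci.}, 8:189--201, 1979.

\bibitem[Yus08]{Yus08}
R.~Yuster.
Matrix sparsification for rank and determinant computations via nested dissection.
In \emph{FOCS 2008}, pages 137--145, 2008.

\end{thebibliography}

\end{document}
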